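# Riemann–Roch for Gauss–Manin connections in algebraic differential characters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bloch and Esnault proved a Riemann–Roch theorem for Gauss–Manin connections in algebraic Chern–Simons theory, which sees only the generic point of the base. They asked for a refinement with values in algebraic differential characters. We prove this refinement with rational coefficients for every smooth projective family over any smooth base. The connection may have basic curvature and logarithmic poles with arbitrary residues.

## 0. Introduction

The ground field $k$ has characteristic 0. Chow groups and the Milnor $K$-sheaves $K_n$ are tensored with $\mathbb Q$. A *pair* $(X,D)$ is a smooth variety with a strict normal crossings divisor. A morphism of pairs $(X',D')\to(X,D)$ must send $X'-D'$ into $X-D$. An *alteration* is a projective, surjective, generically finite morphism from a smooth connected variety.

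For $j:X-D\hookrightarrow X$, the group of algebraic differential characters is
$$AD^n(X,D)=\mathbb H^n\big(X,\ j_*K_n\xrightarrow{d\log}\Omega^n_X(\log D)\to\cdots\to\Omega_X^{2n-1}(\log D)\big).$$
Write $AD^n(X)$ when $D=\emptyset$. A bundle with logarithmic connection has classes $\mathrm{ch}_n(E,\nabla)$ in this group [E1].

Fix the following data:

- a smooth projective morphism $f:X\to S$ of relative dimension $d$, with $S$ smooth and connected;
- a relative strict normal crossings divisor $Z\subset X$, with complement $g:U\to S$, and $V=\Omega^1_{X/S}(\log Z)$;
- a vector bundle $E$ with a connection $\nabla:E\to E\otimes\Omega^1_X(\log Z)$ whose curvature is *basic*, that is, a section of $f^*\Omega^2_S\otimes\mathcal End(E)$.

The sheaves $H^q(E)=R^qf_*(E\otimes\Omega^\bullet_{X/S}(\log Z))$ carry Gauss–Manin connections. Hence they are locally free and commute with base change. Using T. Saito's relative Chern class as in [BE, §2], put
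$$\tau(x)=(-1)^df_*\big(c_d(V,\mathrm{res})\cdot x\big).$$
This construction is recalled in §1.3.

**Theorem A.** *For every $n\ge1$,*
$$\sum_q(-1)^q\,\mathrm{ch}_n\big(H^q(E),\nabla_{GM}\big)=\tau\big(\mathrm{ch}_n(E,\nabla)\big)\quad\text{in }AD^n(S).\tag{RR}$$

The base need not be proper, and no regularity at infinity on $S$ is assumed. For $E=\mathcal O_X$ the right side is zero, so there is no correction term.

**Corollary B.** *Let $f:(X,Y)\to(S,T)$ and $(E,\nabla)$ be as in [BE, Theorem 0.1], so that singular fibres are allowed over $T$. Suppose $S$ is affine or projective. Then $AD^n(S,T)$ injects into $AD^n(S-T)$. The left side of (RR), formed over $S-T$, lies in this subgroup, and (RR) holds there.*

### Previous results

To my knowledge, the best earlier results are these.

1. The image of (RR) in $CH^n(S)$ follows from Grothendieck–Riemann–Roch (GRR), by an argument of Mumford. Iyer and Simpson [IS] obtained a parabolic version in Chow groups for rational residues.
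2. For flat connections over $\mathbb C$, the image in $H^{2n-1}(S,\mathbb C/\mathbb Q(n))$ is due to Bismut–Lott [BL] and Bismut [Bi] when $Z=\emptyset$. Dwyer, Weiss and Williams [DWW] proved a topological refinement that allows fibres with boundary.
3. The restriction to the generic point is [BE, Theorem 0.1]. This includes the whole case $n=1$.
4. Esnault [E2] proved (RR) for flat connections on a product family; see also [E3, §3]. For $S$ projective, $Z=\emptyset$ and $\nabla$ flat, (RR) also follows from 1 and 2 by Hodge theory.

The refinement to $AD^n$ is posed at (0.18) in [BE]. Theorem A contains the Bloch–Esnault theorem for $n\geq2$, where their target is a $\mathbb Q$-vector space.

Theorem A is not a formal consequence of 1–3. On suitable open surfaces there are nonzero classes in $AD^2$ whose three images all vanish. They come from the Hodge classes in $H^3(S,\mathbb Q(2))$ that are not motivic [Ja, §9].

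There are two limits to the result. We prove nothing about torsion. Across singular fibres we use the complex with $j_*K_n$, on which [BE] define their product and trace, rather than its variant with $K_n$.

### Method

For regular flat connections we extend both sides of (RR), with complex coefficients, to classes *without poles* on a compactification of $S$ (§2). We show that these extensions have the same Chow class (§3). The topological index theorem and a weight argument then give equality (§4). A dévissage treats basic curvature (§5).

## 1. The groups and the transfer

### 1.1 Complexes

We use the Nisnevich topology. For $K$-sheaves and coherent sheaves it gives the same cohomology as the Zariski topology. Let $\Lambda=\mathbb Q$, or also $\Lambda=\mathbb C$ when $k=\mathbb C$. For $a\le m\le b$ put
$$C_\Lambda(m;a,b)_{X,D}=\mathrm{Cone}\big(j_*K_m\otimes\Lambda[-m]\to\Omega_X^{[a,b]}(\log D)\big)[-1],$$
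where $[a,b]$ is the range of form degrees. Then $AD^n=\mathbb H^{2n}C_{\mathbb Q}(n;n,2n-1)$. We also use
$$AD^n_\flat=\mathbb H^{2n}C_{\mathbb Q}(n;n,\infty),\qquad G^n_\Lambda=\mathbb H^{2n}C_\Lambda(n;-\infty,\infty).$$
The group $AD^n_\flat$ is the subgroup of $AD^n$ of classes with zero curvature, and it maps to $G^n_\Lambda$.

We have $R^ij_*K_m=0$ for $i>0$ [BE, Lemma 2.13]. Hence $G^n_\Lambda$ depends only on $U=X-D$, and there are exact sequences
$$H^{n-1}(U,K_n)\to\mathbb H^{2n-1}(X,\Omega^{\ge n}(\log D))\to AD^n_\flat(X,D)\to CH^n(U),\tag{1}$$
$$H^{n-1}(U,K_n)_\Lambda\to H^{2n-1}_{dR}(U)\to G^n_\Lambda(U)\to CH^n(U)_\Lambda.\tag{2}$$
Pullback to an affine bundle is an isomorphism on $G^n_\Lambda$.

### 1.2 Characteristic classes

We use the following facts from [E1], summarized in [E3, §2.2] and [E4, §1].

- The classes $\mathrm{ch}_n(E,\nabla)$ are defined already with $K_n$ in place of $j_*K_n$.
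- They are functorial and additive, and they lift the Chow classes and the Chern forms.
- $AD^*$ is a ring, with product given by universal formulas in symbols, $d\log$, $d$ and $\wedge$. Multiplying a class of curvature zero by $x$ is the same as multiplying it by the Chow class of $x$.
- Over $\mathbb C$ there is a natural map $AD^n_\flat(U)\to H^{2n-1}(U,\mathbb C/\mathbb Q(n))$. It extends the evident map on $\mathbb H^{2n-1}(U,\Omega^{\geq n})$, and sends the classes of a flat bundle to its Cheeger–Simons classes.

The classes are pulled back, through the Weil algebra, from a universal group on $BG$ [E1, §3]. For $G=GL_r\times GL_s$ this group is $CH^n(BG)$, since $\mathbb H^{2n-1}(BG,\Omega^{\ge n})=0$ and $\mathbb H^{2n}(BG,\Omega^{\ge n})$ is the space of invariant polynomials. Thus $\mathrm{ch}$ is multiplicative. In particular, if $F$ is flat of rank $r$, then
$$\mathrm{ch}(M\otimes F,\nabla)=r\,\mathrm{ch}(M,\nabla)+\mathrm{ch}(M)\cdot\mathrm{ch}_{>0}(F,\nabla),\tag{3}$$
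where $\mathrm{ch}(M)$ is the Chow class.

### 1.3 The transfer

Let $f:(X,Y)\to(S,T)$ be projective, with $Y=W+Z$ and $W=f^{-1}(T)_{red}$. Assume that over $S-T$ it is as in §0. Put $X^\circ=X-W$.

Push forward to $X$ the complex
$$K_{d,X^\circ}\to\bigoplus_iK_{d,Z_i^\circ}\to\bigoplus_{i<l}K_{d,Z_i^\circ\cap Z_l^\circ}\to\cdots,$$
and let $\mathcal K$ be the kernel of its first map. Nisnevich locally, $(X,Y)$ is the product of a smooth variety and an affine space with coordinate hyperplanes. The coordinate projections split the complex, so it resolves $\mathcal K$. Hence Saito's class $c=c_d(V,\mathrm{res})$ lies in $H^d(X,\mathcal K)$.

Here is a description of $c$. Local sections of $V$ with residue 1 along every $Z_i$ form a torsor under $\Omega^1_{X^\circ/S}$. Let $\pi:\widetilde X\to X^\circ$ be this affine bundle. The zero form defines a closed immersion $\iota:U\to\widetilde X$ of codimension $d$, disjoint from $\pi^{-1}Z$. The definition in [BE, Example 2.9] gives $\pi^*c=[\iota(U)]$.

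Sections of $\mathcal K$ vanish on each $Z_i$, so products with them have neither tame symbols nor poles along $Z$. Multiplication is therefore a map of complexes
$$C_\Lambda(m;a,b)_{X,Y}\otimes\mathcal K[-d]\to C_\Lambda(m+d;a+d,b+d)_{X,W}.$$
Multiply by $(-1)^dc$ and apply the trace on Cousin complexes [BE, Proposition 2.17]. This defines
$$\tau:Rf_*C_\Lambda(m;a,b)_{X,Y}\to C_\Lambda(m;a,b)_{S,T}.$$
It commutes with the maps between our complexes and with restriction to open subsets of $S$. When $T=\emptyset$, it has the following properties. Put $e=c_d(V^\vee)$, and let $\chi$ be the degree of $e$ on a fibre.

**(T1)** On $AD_\flat$ and $G_\Lambda$, the map $\tau$ is $CH^*(S)$-linear. For $x\in G^n_\Lambda(X)$ we have $\tau(x|_U)=f_*(e\cdot x)$. Both statements follow from the definition and the projection formula.

**(T2)** For an alteration $p:S'\to S$ we have $p_*p^*=\deg p$ and $p_*\tau'p^*=(\deg p)\tau$, where $\tau'$ is the transfer of the pulled-back family. The first equality holds termwise on Cousin complexes, where it is checked at the generic point. The second follows because traces compose and $c$ commutes with base change.

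**(T3)** On the underived direct image $f_*C_\Lambda(m;a,b)$, the transfer is given by an actual map of complexes $\tau_0$. This map is linear over forms and symbols on $S$, and $\tau_0(1)=\chi$.

Indeed, the construction is termwise, so it takes place in the derived category of the abelian category of complexes of sheaves. A morphism there between two objects of that abelian category is an actual morphism. Linearity is the projection formula.

**(T4)** On $G^n_\Lambda(U)$ we have $\tau=(-1)^df_*(\pi^*)^{-1}\iota_*$. Indeed, multiplication by $[\iota(U)]$ is $\iota_*\iota^*$, and $\pi\iota$ is the inclusion of $U$.

### 1.4 The topological input

From here through §4, $k=\mathbb C$. Call a bundle with logarithmic connection *canonical* if the eigenvalues of its residues satisfy $0\le\mathrm{Re}\,\alpha<1$.

We use Deligne's results [D1]. Regular flat connections have canonical extensions. Canonical extension is exact and fully faithful, and its logarithmic de Rham complex computes the cohomology of the local system. Gauss–Manin connections of regular connections are regular.

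Let $R(U)\subset H^{2n-1}(U,\mathbb Q(n))$ be the image of $H^{n-1}(U,K_n)=CH^n(U,1)$.

**Lemma 1.** *For smooth $U$ there are maps $\mathrm{cs}:G^n_{\mathbb Q}(U)\to H^{2n-1}(U,\mathbb C/\mathbb Q(n))$ extending reduction on $H^{2n-1}(U,\mathbb C)$. They commute with flat pullback and projective pushforward. On $AD_\flat^n$ they agree with the map of §1.2.*

*Proof.* Represent the Chow class of $x$ by a cycle with support $A$. By (2), $x|_{U-A}$ comes from a class $a\in H^{2n-1}(U-A,\mathbb C)$, unique modulo $R(U-A)$. Since $x$ extends to $U$, the residue of $a$ in $H^{2n}_A(U,\mathbb C)$ is the class of a rational cycle. So $a$ modulo $\mathbb Q(n)$ extends to $U$. The extension is unique because $H_A^{2n-1}=0$. Define it to be $\mathrm{cs}(x)$.

All the assertions, including independence of $A$, can be checked after removing from the target variety a closed subset of codimension at least $n$. We may therefore assume that $x$ comes from de Rham cohomology, where they are clear. ∎

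**Proposition 2.** *If $E$ is flat and canonical, the two sides of (RR) have the same image under $\mathrm{cs}$.*

*Proof.* Let $s_i$ be the section of $\mathcal O(Z_i)$ defining $Z_i$. Choose hermitian metrics and put $\varphi=\sum\log\|s_i\|^2$. The relative form $\partial\varphi$ is a $C^\infty$ section of $\pi$. As a section of $V$ it does not vanish near $Z$.

Replace $S(\mathbb C)$ by a compact deformation retract. For large $\rho$, the set $\mathcal M=\{\varphi\ge-\rho\}$ is then a smooth bundle of compact manifolds with boundary, fibrewise homotopy equivalent to $U$.

By (T4) and Lemma 1, $\mathrm{cs}\circ\tau$ is integration of $\mathrm{cs}$ over the fibre against $(-1)^d$ times the Euler class of $V$ relative to $\partial\varphi$. Over $U$, taking real parts identifies $V$ with the real vertical cotangent bundle. It changes orientation by $(-1)^d$ and sends $\partial\varphi$ to $d\varphi/2$. So we integrate against the vertical Euler class of $\mathcal M$ relative to the normal field of its boundary. (The inward and outward normals are homotopic, by the complex structure.) This operation is the Becker–Gottlieb transfer [BG].

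The Riemann–Roch theorem of [DWW] states the following. For a smooth bundle $\mathcal M$ of compact manifolds and a local system $\mathbb L$ of $\mathbb C$-vector spaces, the transfer of $[\mathbb L]\in[\mathcal M,K(\mathbb C)]$ is the alternating sum of the fibrewise homology local systems.

The Cheeger–Simons class of $\mathrm{ch}_n$ is additive and has coefficients in a $\mathbb Q$-vector space. It is therefore given by an infinite loop map on $K(\mathbb C)$, and it commutes with transfers. Dualizing multiplies it by $(-1)^n$, so the theorem applied to the dual local system gives the assertion for cohomology. ∎

## 2. Removing the poles

Let $(X,D)$ be a projective pair, with $D=\sum_{i=1}^rD_i$ and $D_J=\bigcap_{i\in J}D_i$. Let $F$ be a coherent sheaf with a flat logarithmic connection. Our sign convention is that $(\mathcal O(-D_i),d)$ has residue $+1$.

The Koszul resolution of $\mathcal O_{D_J}$ is a complex of such connections. So the sheaves $\mathrm{Tor}_l(F,\mathcal O_{D_J})$ carry commuting residue endomorphisms $\Gamma_i$, for $i\in J$. Let $F_J$ be their alternating sum. Let $F_J^\alpha\in K_0(D_J)$ be its part with generalized eigenvalue $\alpha\in\mathbb C^J$.

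For $a\in\mathbb N^r$ with support $J$ and $\xi\in CH^*(D_J)_{\mathbb C}$, put
$$m_a(F)=\sum_\alpha\alpha^a\,\mathrm{ch}(F_J^\alpha),\qquad \xi\cdot D^a=(D_J\hookrightarrow X)_*\Big(\xi\prod_{i\in J}D_i^{a_i-1}\Big).$$
Define
$$\gamma(F)=\sum_{a\in\mathbb N^r}\frac{m_a(F)\cdot D^a}{a!}\in CH^*(X)_{\mathbb C}.$$
The term $a=0$ is $\mathrm{ch}(F)$. The other terms form a class $z(F)$ supported on $D$. Clearly $\gamma$ is additive.

For a line bundle with residues $\alpha_i$ we get $\gamma=\exp(c_1+\sum\alpha_iD_i)$. Thus $\gamma$ is a complex analogue of the parabolic Chern character used in [IS].

**Lemma 3.** *(a) For locally free $F$, $\gamma$ commutes with pullback by morphisms of projective pairs.*

*(b) $\gamma(F)$ depends only on $F|_{X-D}$.*

*Proof.* (a) Let $h:(X',D')\to(X,D)$ satisfy $h^*D_i=\sum_l\mu_{il}D'_l$. The residues of $h^*F$ are $\Gamma'_l=\sum_i\mu_{il}h^*\Gamma_i$.

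The class $m_a(F)\cdot D^a$ is obtained by intersecting with the divisors $D_i$, with supports, and then applying Chern characters of bundles on $D_J$. These operations commute with pullback and are additive in each divisor [Fu, Chapters 2 and 17]. The assertion follows by comparing coefficients in
$$\exp\Big(\sum_l\Gamma'_ly_l\Big)=\exp\Big(\sum_i\Gamma_i\sum_l\mu_{il}y_l\Big).$$

(b) We first show that $\gamma(F)=0$ if $F$ is supported on $D$. After filtering $F$, we may assume that it is an $\mathcal O_{D_1}$-module and that $\Gamma_1$ is a scalar $\lambda$.

If $1\notin J$, then $F_J$ is the direct image of a class $F'$ on $D_{J\cup\{1\}}$, and $F_{J\cup\{1\}}=F'-F'(-D_1)$. On these two terms $\Gamma_1$ equals $\lambda$ and $\lambda+1$. Fix the $a_i$ with $i\ne1$ and sum over $a_1$. By GRR for a divisor, the result contains the following factor, where $x=D_1$:
$$\frac{1-e^{-x}}x+\frac{e^{\lambda x}-1}x-e^{-x}\,\frac{e^{(\lambda+1)x}-1}x=0.$$

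Now any two extensions of the same connection on $X-D$ embed, modulo their torsion, in their sum. The quotients are supported on $D$. ∎

**Proposition 4.** *Let $F$ be flat and canonical, and let $n\geq1$. The image of $\mathrm{ch}_n(F,\nabla)$ in $G^n_{\mathbb C}(X-D)$ extends to an element of $G^n_{\mathbb C}(X)$ with Chow class $\gamma_n(F)$.*

*Proof.* Define $G'$ like $G^n_{\mathbb C}$, using $K_{n,X}$ and $\Omega^\bullet_X(\log D)$. There is an exact sequence
$$G^n_{\mathbb C}(X)\to G'\xrightarrow{\mathrm{res}}H^{2n}_D(X,\mathbb C).$$
The class $\mathrm{ch}_n(F,\nabla)$ is defined in $G'$. The logarithmic de Rham complex has no cohomology with supports in $D$. So cycles supported on $D$ also define elements of $G'$, which vanish on $X-D$ and whose residues are their cycle classes. It suffices to prove that $\mathrm{ch}_n(F,\nabla)+z_n(F)$ has residue zero.

The residue of $\mathrm{ch}_n(F,\nabla)$ is the usual relative Chern–Weil class. That is, it is represented by the Chern form of any $C^\infty$ connection $\nabla_0$ on $F$, together with its transgression to $\nabla$ on $X-D$. To see this, pull back to an affine bundle over $X$ with affine total space, where $\nabla_0$ can be taken algebraic. The classes of $\nabla$ and $\nabla_0$ then differ by the transgression form, by functoriality applied to the affine line of connections joining them. The relative Chern–Weil class is independent of $\nabla_0$.

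We now choose $\nabla_0$, following an idea of Deligne described in [E4]. Analytically locally, $\nabla=d+\sum\Gamma_i\,d\log z_i$ with constant commuting matrices $\Gamma_i$. Thus each residue extends uniquely to a horizontal endomorphism $\Gamma_i$ near $D_i$, and these commute on overlaps.

Choose a $C^\infty$ form $\theta_i$ on $X-D_i$, supported in a small neighbourhood of $D_i$, with $\theta_i-d\log z_i$ smooth. Then $\nabla_0=\nabla-\sum\Gamma_i\theta_i$ is smooth, and $\nabla-t\sum\Gamma_i\theta_i$ has curvature $-t\sum\Gamma_i\,d\theta_i$.

For $F=\mathcal O(-D_i)$ the same construction gives the relative class $-[D_i]$. In general the functions $\mathrm{tr}(\Gamma^b)$ are locally constant near $D_{\mathrm{supp}\,b}$. Expanding the Chern and transgression forms therefore gives
$$\mathrm{res}\ \mathrm{ch}_{>0}(F,\nabla)=\sum_{b\ne0}\frac{(-1)^{|b|}}{b!}\,\mathrm{tr}(\Gamma^b)\cdot D^b\quad\text{in }H^*_D(X,\mathbb C).\tag{4}$$
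This is the residue formula of Ohtsuki and Esnault–Viehweg [EV, Appendix B], with supports.

The connection $\nabla_0$ preserves the bundles $F_J^\alpha$. Nilpotent parts of commuting operators do not affect traces. So the same curvature calculation on $D_J$ shows that $z(F)$ has cycle class
$$\sum_{a\ne0}\sum_b\frac{(-1)^{|b|}}{a!\,b!}\,\mathrm{tr}(\Gamma^{a+b})\cdot D^{a+b}.$$
By the binomial theorem this is the negative of (4). ∎

## 3. Riemann–Roch for $\gamma$

A morphism of projective pairs $f:(X,Y)\to(S,T)$ is *semistable* if it has the following form in étale local coordinates. The divisors $Y$ and $T$ are unions of coordinate hyperplanes. Each coordinate defining a component of $T$ pulls back to a product of distinct coordinates defining components of $Y$, and these products involve disjoint sets of coordinates. The other coordinates on $S$ pull back to further coordinates that do not define components of $Y$.

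For such $f$, put $V=\Omega^1_X(\log Y)/f^*\Omega^1_S(\log T)$ and $e=c_{top}(V^\vee)$. Let $f_+E$ be the alternating sum of the sheaves $R^qf_*(E\otimes\Lambda^\bullet V)$ with their logarithmic Gauss–Manin connections. The next calculation extends those of Mumford and of [IS].

**Proposition 5.** *For $f$ semistable and $E$ a flat logarithmic bundle, $\gamma(f_+E)=f_*(e\cdot\gamma(E))$.*

*Proof.* Write $f^*T_j=\sum_{i\in A_j}Y_i$. Call a set $J$ of components of $Y$ *transversal over $I$* if it consists of exactly one element of $A_j$ for each $j\in I$, and nothing else.

Suppose $J$ is not transversal over any $I$. Then $V|_{Y_J}$ has a trivial quotient line bundle. The quotient map is $\mathrm{res}_i$ if $J$ contains a horizontal component $i$, and $\mathrm{res}_i-\mathrm{res}_{i'}$ if $J$ contains two elements $i,i'$ of some $A_j$. Hence
$$e|_{Y_J}=0,\qquad\lambda_{-1}(V)|_{Y_J}=0\qquad(J\text{ not transversal}).\tag{5}$$

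Let $J$ be transversal over $I$. The virtual tangent bundle of $f_J:Y_J\to T_I$ is
$$V^\vee+\sum_{i\notin J}(\mathcal O(Y_i)-1)-\sum_{j\notin I}(f^*\mathcal O(T_j)-1).$$
By (5), $e|_{Y_J}$ annihilates $Y_i$ when $i$ is horizontal, and when $i\in A_j-J$ with $j\in I$. It also annihilates $Y_iY_{i'}$ for distinct $i,i'\in A_j$. So after multiplication by $e$ the Todd classes of the last two sums cancel. Since $\mathrm{ch}(\lambda_{-1}V)\,\mathrm{Td}(V^\vee)=e$, GRR gives
$$\mathrm{ch}\,Rf_{J*}(F\otimes\lambda_{-1}V)=f_{J*}(e\cdot\mathrm{ch}F)\qquad(F\in K_0(Y_J)).\tag{6}$$

Next we compute $(f_+E)_I$ with its residues. Apply the long exact cohomology sequence for each divisor $f^*T_j$, $j\in I$, in turn. This gives
$$(f_+E)_I=f_+(E|_{f^{-1}T_I})$$
in the Grothendieck group of sheaves on $T_I$ with commuting endomorphisms. The Mayer–Vietoris resolution expresses $E|_{f^{-1}T_I}$ as $\sum(-1)^{|J|-|I|}E|_{Y_J}$. Here $J\subset\bigcup_{j\in I}A_j$ runs over the sets meeting each $A_j$, $j\in I$.

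On $f_+(E|_{Y_J})$, the residue along $T_j$ is induced by $\Gamma_i$ for any $i\in J\cap A_j$. Indeed, let $y_i$ and $t_j$ be local equations of $Y_i$ and $T_j$. Then $y_i\partial_{y_i}$ is a global section of $T_X(-\log Y)|_{Y_J}$ lifting $t_j\partial_{t_j}$. By Cartan's formula its Lie derivative on the de Rham complex is $\Gamma_i$.

Decompose $E|_{Y_J}$ into the generalized eigenbundles $E_J^\alpha$. On the cohomology of each, every residue has at most one eigenvalue, and the underlying class is $Rf_*(E_J^\alpha\otimes\lambda_{-1}V)$. So by (5) only transversal $J$ contribute. By (6), for $b$ with support $I$,
$$m_b(f_+E)=\sum_{J\text{ transversal over }I}f_{J*}\big(e\cdot m_{b_J}(E)\big),$$
where $b_J$ is $b$ transported along the bijection $I\cong J$.

Finally, (5) gives $e\cdot f^*T_j=e\cdot Y_i$ on $Y_J$ for $i\in J\cap A_j$. Multiply by $T^b/b!$ and sum over $b$. We obtain the terms of $f_*(e\cdot\gamma(E))$ with transversal support. The other terms vanish by (5). ∎

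Return to the data of §0, with $S$ quasi-projective. By resolution of singularities, choose a morphism of projective pairs $\bar f:(\bar X,\bar Y)\to(\bar S,T)$ with
$$\bar S-T=S,\qquad \bar f^{-1}(S)=X,\qquad \bar X-\bar Y=U.$$
It need not be semistable. By Lemma 3(b), $\gamma$ is defined for regular flat connections on $U$ and on $S$.

**Proposition 6.** *There is a class $\bar e\in CH^d(\bar X)$ with $\bar e|_X=e$ such that, for every canonical flat $E$ that is regular on $U$,*
$$\sum_q(-1)^q\gamma(H^q(E))=\bar f_*(\bar e\cdot\gamma(E))\quad\text{in }CH^*(\bar S)_{\mathbb C}.\tag{7}$$

*Proof.* **Step 1: semistable pieces.** Let $\kappa=\mathbb C(S)$, with algebraic closure $\bar\kappa$. A *model* consists of:

- a semistable morphism $f':(X',Y')\to(S',T')$;
- an alteration $p:S'\to\bar S$, and a $\kappa$-embedding $\mathbb C(S')\subset\bar\kappa$;
- a morphism of pairs $h:(X',Y')\to(\bar X,\bar Y)$ over $p$.

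A model gives a smooth variety $U'=(X'-Y')\times_{S'}\bar\kappa$ over $U_{\bar\kappa}$.

We use the semistable reduction theorem of Adiprasito, Liu and Temkin [ALT], which completes [AK]. A dominant morphism of complex projective varieties becomes semistable after an alteration of the base and a projective modification of the proper transform. The boundary can be required to contain the preimage of a given proper closed subset.

It follows that every integral variety over $U_{\bar\kappa}$ is birational, over $U_{\bar\kappa}$, to some $U'$. By induction on dimension, the classes $[U']$ generate the Grothendieck group of varieties over $U_{\bar\kappa}$. Write
$$[U_{\bar\kappa}]=\sum_\nu n_\nu[U'_\nu],\qquad\text{and put}\qquad\bar e=\sum_\nu\frac{n_\nu}{\deg p_\nu}\,h_{\nu*}e'_\nu,\tag{8}$$
where $e'_\nu$ is the class $e$ of the model $f'_\nu$.

**Step 2: proof of (7).** Let $H$ be a regular flat connection over a finite extension of $\kappa$. Spread it out to $S'-T'$ for an alteration $p:S'\to\bar S$ and a pair $(S',T')$. Put $\bar\gamma(H)=p_*\gamma(H)/\deg p$. By Lemma 3 this is well defined, additive, and unchanged by further field extension.

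For a smooth variety $B$ with a map to $U_{\bar\kappa}$, consider $\sum(-1)^q\bar\gamma(H^q_{dR}(B/\bar\kappa,E))$. By the Gysin sequence, this is additive for the decomposition of $B$ into a smooth closed subvariety and its complement. Smooth varieties with these relations present the Grothendieck group of varieties over $U_{\bar\kappa}$. So we obtain a homomorphism on that group.

Its value on $U_{\bar\kappa}$ is the left side of (7). By Proposition 5, Lemma 3 and the projection formula, its value on $U'$ is
$$\frac1{\deg p}\,p_*f'_*\big(e'\cdot h^*\gamma(E)\big)=\frac1{\deg p}\,\bar f_*\big(h_*e'\cdot\gamma(E)\big).$$
Now (8) gives (7).

**Step 3: proof that $\bar e|_X=e$.** We use characteristic cycles of constructible functions, normalized by $CC(1_B)=(-1)^{\dim B}[T^*_B]$ for a smooth closed subvariety $B$ with conormal bundle $T^*_B$. For a proper map $h$ of smooth varieties in characteristic 0, one has $CC(h_*\phi)=h_*(dh)^!\,CC(\phi)$; see [Sa], [Gi] and [KS, Chapter IX].

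Take a model of relative dimension $d'$, with logarithmic cotangent bundle $V'$, and restrict it to the part over $S$. Put $P=X\times_SS'$, so that $h:X'\to P$ is proper. The map $dh:h^*\Omega^1_{P/S'}\to V'$ gives a section of the pullback of $V'$ on the total space of $h^*\Omega^1_{P/S'}$.

Take $(-1)^{d'}$ times the localized top Chern class of this section. Push it forward to the image $\Sigma\subset T^*(P/S')$ of the zero locus. We get a class $\Xi'\in CH_{\dim S+d}(\Sigma)$, with three properties.

(i) *Its class on $T^*(P/S')$ is the pullback of $h_*e'$.* This is immediate from the definition.

(ii) *It is an actual cycle, all of whose components dominate $S'$.* Let $O$ be a smooth open stratum of a fibre of $f'$. On $O$, the map $dh$ factors through the subbundle $\Omega^1_O\subset V'|_O$. So a covector in its kernel annihilates $dh(TO)$. By generic smoothness, $O$ can be stratified into pieces that map smoothly onto smooth images. Hence every fibre of $\Sigma\to S'$ lies in a finite union of conormal bundles, and has dimension at most $d$. This proves (ii).

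(iii) *Its geometric generic fibre is $CC(h_*1_{U'})$.* On that fibre of $X'$, the zero scheme of $T^*X'\to T^*X'(\log Y')$ has local equations $y_i\xi_i$ for the boundary coordinates $y_i$, and $\xi_l$ for the other coordinates. It is therefore a reduced complete intersection, with cycle $\sum_J[T^*_{Y'_J}]=(-1)^{d'}CC(1_{U'})$. Now apply the pushforward formula.

Push $\Xi'$ forward to $T^*(X/S)$ and divide by $\deg p$. For the models in (8), call the resulting cycles $\Xi_\nu$. Their components dominate $S$. Their geometric generic fibres are the Galois averages of the cycles in (iii).

The same construction for $(X,Z)\to S$ itself gives a cycle $\Xi$ with generic fibre $CC(1_{U_{\bar\kappa}})$. By (8), this generic fibre equals $\sum n_\nu CC(h_{\nu*}1_{U'_\nu})$, and it is Galois invariant. Hence $\Xi$ and $\sum n_\nu\Xi_\nu$ agree over the generic point. By (ii) they agree everywhere. By (i), $e=\bar e|_X$. ∎

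## 4. Regular flat connections

**Proposition 7.** *(RR) holds if $k=\mathbb C$, $S$ is quasi-projective, and $E$ is flat, canonical and regular on $U$.*

*Proof.* Extend $E$ and the $H^q(E)$ canonically to $\bar X$ and $\bar S$. Using §1.3 for $\bar f$, the difference of the two sides of (RR) lifts to a class $\delta\in AD^n_\flat(\bar S,T)$. We show that $\delta=0$.

By Proposition 4, the classes $\mathrm{ch}_n(E,\nabla)$ and $\sum(-1)^q\mathrm{ch}_n(H^q(E),\nabla_{GM})$ extend to $\bar x\in G^n_{\mathbb C}(\bar X)$ and $\bar y\in G^n_{\mathbb C}(\bar S)$, with Chow classes given by $\gamma_n$. Consider
$$\bar y-\bar f_*(\bar e\cdot\bar x)\in G^n_{\mathbb C}(\bar S).$$
By (T1) and $\bar e|_X=e$, it restricts to the image of $\delta$ in $G^n_{\mathbb C}(S)$. By (7), its Chow class is zero. So by (2) it comes from $H^{2n-1}(\bar S,\mathbb C)$.

In particular, $\delta$ has zero Chow class. By (1) and [D2], $\delta$ is the image of a class
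$$a\in\mathbb H^{2n-1}(\bar S,\Omega^{\geq n}(\log T))=\mathrm{Fil}^nH^{2n-1}(S,\mathbb C).$$
We must show that $a\in R(S)$.

Let $P$ be the image of $H^{2n-1}(\bar S,\mathbb Q(n))$ in $H^{2n-1}(S,\mathbb Q(n))$. By (2) for $S$, what we have just proved says that
$$a\in(P+R(S))\otimes\mathbb C.$$
By Proposition 2, $a$ lies in $H^{2n-1}(S,\mathbb Q(n))$. Therefore $a=u+v$ with $u\in P$ and $v\in R(S)$.

Since $R(S)\subset\mathrm{Fil}^n$, we have $u\in P\cap\mathrm{Fil}^n$. Up to the scalar $(2\pi i)^n$, the space $P$ is a pure rational Hodge structure of weight $2n-1$. In such a structure $\mathrm{Fil}^n\cap\overline{\mathrm{Fil}^n}=0$. Hence $u=0$. ∎

## 5. Basic curvature

Let $\delta_n(E)\in AD^n(S)$ be the difference of the two sides of (RR). It is additive on exact sequences of bundles with connection.

### 5.1 First reductions

The data descend to a finitely generated field $k_0$, which we embed in $\mathbb C$. The map $AD^n(S_{k_0})\to AD^n(S_{\mathbb C})$ is injective. Indeed, a class in its kernel vanishes over a smooth $k_0$-subalgebra of $\mathbb C$, with forms taken relative to that algebra. By specialization it vanishes over a finite extension of $k_0$. By the trace it vanishes over $k_0$. So we may take $k=\mathbb C$.

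By (T2), we may replace $S$ by any alteration. Thus we may assume that $S$ is quasi-projective. Splitting the Stein factorization and treating components separately, we may assume that the fibres of $f$ are connected. We may also assume that $f$ has a section $\sigma$ meeting $U$.

We will use two further standard facts. Roots of line bundles exist after an alteration. Azumaya algebras split after an alteration, because the Brauer group of a smooth variety injects into that of its function field.

An *elementary modification* of $E$ is $E'=\ker(E\to Q)$, where $Q$ is a locally free quotient of some $E|_{Z_i}$ compatible with the connection.

**Lemma 8.** *Elementary modifications do not change $\delta_n$. Every $E$ is related by such modifications and their inverses to a canonical bundle.*

*Proof.* For the left side of (RR), it suffices to show that $\sum(-1)^q[H^q(Q)]=0$ in the Grothendieck group of connections on $S$. Since the curvature is basic, the residue $\Gamma_i$ is horizontal and has constant eigenvalues. Filtering $Q$ by coherent subsheaves, we may assume that $\Gamma_i$ is a scalar.

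If this scalar is nonzero, contraction with $z_i\partial_{z_i}$ shows that the relative de Rham complex of $Q$ is acyclic. If it is zero, the connection is a logarithmic connection on $Z_i$. The residue sequence then exhibits the complex as an extension of the de Rham complex on $Z_i$, shifted by one, by the unshifted one. The same holds for absolute forms, so the long exact sequence respects Gauss–Manin connections. The alternating sum is zero in both cases.

For the right side, let $b:B\to X\times\mathbb P^1$ be the blow-up of $Z_i\times0$. Give $B$ the boundary $b^{-1}(Z\times\mathbb P^1)_{red}$. The complement of the boundary is unchanged, and $Rb_*\Omega^p_B(\log)=\Omega^p_{X\times\mathbb P^1}(\log)$, as in [BE, Reduction 3.4]. So $b^*$ is an isomorphism on $AD^n$.

Let $\widetilde E$ be the kernel of the map from the pullback of $E$ to the pullback of $Q$ on the exceptional divisor. It is a bundle with logarithmic connection. It restricts to $E$ on $X\times\infty$ and to $E'$ on the strict transform of $X\times0$. By the projective bundle formula for $K$-cohomology and Hodge cohomology, restriction to $0$ and to $\infty$ agree on $AD^n(X\times\mathbb P^1,Z\times\mathbb P^1)$. Hence $\mathrm{ch}_n(E,\nabla)=\mathrm{ch}_n(E',\nabla)$.

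Finally, taking $Q$ to be a generalized eigenbundle of $\Gamma_i$ raises that eigenvalue by 1. Replacing $E$ by $E(Z_i)$ lowers all eigenvalues along $Z_i$ by 1. These moves lead to a canonical bundle. ∎

### 5.2 Dévissage

For canonical $E$, put $\mathcal A(E)=H^0(\mathcal End(E))$. This is a bundle of algebras with connection on $S$. Its fibre at $s$ is the endomorphism algebra of the local system of $E$ on $U_s$. By the Bianchi identity, $\nabla^2$ is a section of $\Omega^2_S\otimes\mathcal A(E)$.

**Lemma 9.** *After an alteration, a canonical $E$ is a successive extension of bundles $f^*M_i\otimes E_i$. Here $M_i$ is a bundle with connection on $S$, and $E_i$ is canonical with basic curvature and $\mathcal A(E_i)=\mathcal O_S$.*

*Proof.* We use induction on the rank. Suppose $\mathcal A=\mathcal A(E)\ne\mathcal O_S$. The radical $\mathfrak r$ of $\mathcal A$ is the kernel of the trace form, so it is a horizontal subbundle.

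The horizontal map $f^*\mathfrak r^l\otimes E\to E$ has constant rank on $U$. It also has constant rank on each fibre $X_s$, by exactness of canonical extension. So its image $\mathfrak r^lE$ is a subbundle, stable under $\nabla$. The graded pieces of this filtration are modules over the bundle of semisimple algebras $\mathcal A/\mathfrak r$.

After an alteration, $\mathcal A/\mathfrak r=\prod\mathcal End(M_i)$ with $\det M_i$ trivial. Central idempotents are horizontal. The connection on the algebra $\mathcal End(M_i)$ comes from a unique connection on $M_i$ that is trivial on $\det M_i$. By Morita equivalence each graded piece is $\bigoplus f^*M_i\otimes E_i$, compatibly with connections.

Each $E_i$ is canonical and has basic curvature. It has smaller rank than $E$: either $\mathfrak r\neq0$, or $\mathcal A$ has several factors, or its only factor has rank greater than 1. ∎

**Lemma 10.** *Let $E$ be canonical of rank $r$ with $\mathcal A(E)=\mathcal O_S$, so that its curvature is a scalar form $f^*\omega$.*

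*(a) After an alteration there are a line bundle $L$ on $S$ and a logarithmic connection on $N=f^*L$ with curvature $f^*\omega$.*

*(b) For any such $N$, the bundle $E$ is related by elementary modifications to $f^*L_1\otimes N\otimes E_0$. Here $L_1$ is a line bundle with connection on $S$, and $E_0$ is flat, canonical and regular on $U$.*

The connection on $N$ need not be pulled back from $S$.

*Proof.* (a) The class $c_1(\det E)|_U$ is rational and is a multiple of $g^*[\omega]$. So it lies in $g^*H^2(S,\mathbb Q)$. Hence
$$c_1(\det E)+\sum a_i[Z_i]=f^*w\quad\text{in }H^2(X,\mathbb Q)$$
for some $a_i\in\mathbb Q$ and $w\in H^2(S,\mathbb Q)$. Applying $\sigma^*$ shows that $w$ comes from $\mathrm{Pic}(S)_{\mathbb Q}$. After an alteration, $w=r\,c_1(L)$.

The line bundle $\det E\otimes f^*L^{-r}$ now has zero Chern class on $U$. Extend it to $\bar X$. Since $\mathbb H^2(\bar X,\Omega^{\ge1}(\log\bar Y))$ injects into $H^2(U,\mathbb C)$, it admits a flat logarithmic connection. So $f^*L^r$ has a connection with curvature $rf^*\omega$. Take its $r$-th root on $f^*L$.

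(b) The bundle $E\otimes N^{-1}$ is flat. Modify it to a canonical bundle $E_1$. Let $E_0$ be the canonical extension of the regular connection on $U$ with the same monodromy as $E_1$.

On each $X_s$, both $E_0$ and $E_1$ restrict to the canonical extension of the same local system, whose endomorphisms are scalars. Hence $L_1=H^0(\mathcal Hom(E_0,E_1))$ is a line bundle with connection. The evaluation map $f^*L_1\otimes E_0\to E_1$ is horizontal, and it is an isomorphism on every fibre. ∎

### 5.3 Proof of Theorem A

By Lemmas 8–10, it remains to treat
$$E=f^*M\otimes N\otimes E_0.$$
Here $M$ is a bundle with connection on $S$, the bundle $N=f^*L$ has curvature $f^*\omega$, and $E_0$ is as in Proposition 7. Let $r$ be the rank of $E_0$. By Hirzebruch–Riemann–Roch, $\sum(-1)^q\operatorname{rank}H^q(F)=\chi\cdot\operatorname{rank}F$ for every bundle $F$ with basic curvature.

**Case 1: on some alteration, $\omega$ is the curvature of a connection on a line bundle.**

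In Lemma 10(b), choose $N$ to be the pullback of that connection, and absorb it into $M$. Then $H^q(E)=M\otimes H^q(E_0)$. By (3), (T1), (T3) and Proposition 7, both sides of (RR) are the degree $n$ part of
$$r\chi\,\mathrm{ch}(M,\nabla)+\mathrm{ch}(M)\cdot\sum_q(-1)^q\mathrm{ch}_{>0}\big(H^q(E_0),\nabla_{GM}\big).$$
In particular, (RR) is now proved for all flat line bundles, regular or not, over any base.

**Case 2: no alteration carries such a line bundle.** We show that both sides of (RR) vanish.

Choose a dense affine open $S_0\subset S$ on which $L$ is trivial and with $\sigma(S_0)\subset U$. Over $S_0$, write the connection of $N$ as $d+\eta$. Put $\eta_0=\sigma^*\eta$ and $\theta=\eta-f^*\eta_0$. Then $d\eta_0=\omega$ and $d\theta=0$.

*The left side.* Let $F$ be any flat logarithmic bundle on $X$. Over $S_0$, the bundle $N\otimes F$ is a flat bundle twisted by $f^*(\mathcal O,d+\eta_0)$. So $H^q(N\otimes F)$ has scalar curvature $\omega$. If it were nonzero, a root of its determinant would put us in Case 1. Hence
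$$H^q(N\otimes F)=0\quad\text{for all }q.$$
Thus the left side of (RR) vanishes, and $\chi=0$.

*A deformation.* Over $S_0$, put $F_t=F\otimes(\mathcal O,d+t\theta)$. We claim that
$$\sum_q(-1)^q[H^q(F_t)]=0\qquad\text{for every }t\in\mathbb C\tag{9}$$
in the Grothendieck group of connections over $\kappa=\mathbb C(S)$.

Treating $t$ as a variable gives finitely generated $\kappa[t]$-modules $\mathcal H^q$ with connection. For each $t_0$ there is a horizontal long exact sequence
$$\cdots\to\mathcal H^q\xrightarrow{t-t_0}\mathcal H^q\to H^q(F_{t_0})\to\cdots.$$
Since $F_1$ has no cohomology, $t-1$ acts bijectively on each $\mathcal H^q$. So $\mathcal H^q$ is finite-dimensional over $\kappa$, and the sequence proves (9).

Simple connections on $S$, or on $S_0$, remain simple and pairwise non-isomorphic over $\kappa$. So (9) holds over $S_0$, and for $t=0$ it holds over $S$.

*The right side.* Take $F=E_0$ and $t=0$ in (9). Proposition 7 gives $\tau\,\mathrm{ch}_{>0}(E_0,\nabla)=0$. By (3) and (T1),
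$$\tau\,\mathrm{ch}(E,\nabla)=r\,\tau\big(f^*\mathrm{ch}(M,\nabla)\cdot\exp\mathrm{ch}_1(N,\nabla)\big).\tag{10}$$

Since $\chi=0$, the map $\tau_0$ of (T3) kills all forms and symbols pulled back from $S$. The connection forms $\eta$ of $N$ in different local frames of $L$ differ by forms from $S$. Hence $\beta=\tau_0(\eta)$ is a global 1-form on $S$, equal to $\tau_0(\theta)$ on $S_0$.

Apply Case 1 with $n=1$ to the flat line bundle $(\mathcal O,d+t\theta)$ over $S_0$, and use (9) with $F=\mathcal O$. This gives
$$t\beta\in\mathbb Q\cdot d\log\mathcal O(S_0)^\times\qquad\text{for all }t\in\mathbb C.$$
The group on the right is countable, so $\beta=0$.

Let $\mathcal W=\Omega_S^\bullet+\Omega^\bullet_S\wedge\eta\subset f_*\Omega_X^\bullet(\log Z)$. This is a well-defined sheaf of differential graded subalgebras, and $\tau_0$ kills it. Both $f^*\mathrm{ch}(M,\nabla)$ and $\mathrm{ch}_1(N,\nabla)$ come from the cohomology on $S$ of the complexes
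$$K_{m,S}\to\mathcal W^m\to\cdots\to\mathcal W^{2m-1}.$$
These complexes are closed under the product formulas of $AD^*$, and $\tau_0$ vanishes on them. By (T3), the right side of (10) is zero. This proves Theorem A. ∎

### 5.4 Proof of Corollary B

The groups $AD^n(S,T)$ and $AD^n(S-T)$ have the same $K$-cohomology terms. So injectivity reduces to the injectivity of
$$\mathbb H^{2n-1}\big(S,\Omega^{[n,2n-1]}(\log T)\big)\to\mathbb H^{2n-1}\big(S-T,\Omega^{[n,2n-1]}\big).$$
For $n=1$ this is restriction of 1-forms, which is injective.

Let $n\ge2$. A class in the kernel has zero curvature, so it lies in $\mathbb H^{2n-1}(S,\Omega^{\ge n}(\log T))$. Its image in $H^{2n-1}_{dR}(S-T)$ is zero. But this last map is injective. For $S$ affine this holds because global logarithmic forms compute de Rham cohomology. For $S$ projective it holds by [D2].

The right side of (RR) is defined in $AD^n(S,T)$ by §1.3. By Theorem A it restricts to the left side over $S-T$. ∎
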